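\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPi}{\mathcal{P}_\infty}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\spann}{\operatorname{span}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Diameter two, Daugavet and octahedral properties]{A short computation of the Borel complexity of diameter two, Daugavet and octahedral properties}
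\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof that the diameter two properties, the Daugavet property and the three octahedrality properties define $G_\delta$-complete classes of separable Banach spaces in each of the codings $\cP$, $\cPi$ and $\cB$. This recovers the computations of L\'opez-P\'erez, Mart\'inez Va\~n\'o and Rueda Zoca, and settles the three cases for which they obtained only an $F_{\sigma\delta}$ bound.
\end{abstract}

\maketitle

\section{Introduction}

Once separable Banach spaces are coded by the points of a Polish space, one can ask how hard a given property is to define. B. Bossard \cite{bos} developed this point of view for the Effros--Borel structure, where it separates Borel classes from non-Borel ones. Exact Borel classes became meaningful with the admissible topologies of G. Godefroy and J. Saint-Raymond \cite{gsr} and with the spaces of seminorms $\cB\subset\cPi\subset\cP$ of M. C\'uth, M. Dole\v{z}al, M. Doucha and O. Kurka \cite{cddk1,cddk2}.

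In the latter setting, G. L\'opez-P\'erez, E. Mart\'inez Va\~n\'o and A. Rueda Zoca \cite{lmr} studied nine geometric properties, whose definitions are recalled below. They proved that the LD2P, the SD2P, the DLD2P, the Daugavet property, local octahedrality and octahedrality are $G_\delta$-complete in all three spaces, and that the D2P and the DD2P are $G_\delta$-complete in $\cB$. For these last two in $\cPi$, and for weak octahedrality in $\cPi$ and $\cB$, they obtained the bound $F_{\sigma\delta}$ and asked for the exact class.

Their upper bounds come from three different methods: a parametrization of dual balls over $\cB$, a characterization without functionals for each property that admits one, and the Szlenk derivative. Their lower bound uses the genericity of the Gurari\u{\i} space, its Daugavet property, the description of closures by finite representability, and Wadge's theorem.

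We prove in Theorem \ref{main} that \emph{all nine properties are $G_\delta$-complete in all three spaces}, and the proof needs none of these tools. The definition of each property says that, given some vectors and functionals, certain inequalities can be solved in the unit ball with arbitrarily small error. A diagonal argument shows that every statement of this form is $G_\delta$. For the lower bound, one explicit family of spaces $C(K,\ell_2)$ serves for all the properties at once. To our knowledge, the three cases left open in \cite{lmr} had not been settled before.

The closest earlier argument is that of \cite[Section 4]{lmr}, inspired in turn by \cite[Section 2.1.2]{dodos}, and we owe to it the idea of removing the quantifier over functionals by compactness. There a functional $f$ is recorded through the quotients $f(v)/\mu(v)$, which behave badly when $\mu(v)$ may vanish. We record $f(v)$ itself. The homogeneous form of the diametral inequalities is also taken from \cite{lmr}, and descriptions of octahedrality by finite sets go back at least to \cite{hlp}. The continuous dependence of $C(K)$ on $K$, as an element of $\cP$, was observed in \cite[Section 2]{cddk1}.

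After fixing notation, we write the properties as inequalities in Section \ref{sec:description} and prove the main theorem in Section \ref{sec:complexity}. Section \ref{sec:iso} recovers the companion result of \cite{lmr} on isomorphism classes, and Section \ref{sec:comments} contains some final comments.

\section{Background and notation}

Banach spaces are real, $B_X$ and $S_X$ are the unit ball and sphere of $X$, and $\equiv$ denotes linear isometry. A \emph{slice} of $B_X$ is a set $\{y\in B_X: f(y)>1-\alpha\}$ with $f\in S_{X^*}$ and $\alpha>0$. We write $\Delta=\{0,1\}^\N$.

\subsection{The spaces of seminorms}

Let $V$ be the countable $\Q$-vector space of finitely supported rational sequences, and let $\cP$ be the set of seminorms on $V$, with the topology of pointwise convergence. Each $\mu\in\cP$ extends uniquely to a seminorm on $c_{00}$. Factoring out its kernel and completing gives a Banach space $X_\mu$, in which we regard the elements of $V$ as vectors. The subspace $\cPi$ consists of those $\mu$ for which $X_\mu$ is infinite-dimensional, and $\cB$ of those whose extension to $c_{00}$ is a norm. All three spaces are Polish \cite{cddk1}, and $\cI$ stands for any one of them.

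Three facts follow at once from the construction.
\begin{enumerate}
\item[(F1)] The set $\{v\in V:\mu(v)<1\}$ is dense in $B_{X_\mu}$.
\item[(F2)] Restriction to $V$ identifies $B_{X_\mu^*}$ with the set of $\Q$-linear maps $f\colon V\to\R$ such that $\abs{f}\leq\mu$.
\item[(F3)] If $(x_n)$ is linearly independent and spans a dense subspace of $X$, then $\mu(v)=\norm{\sum_n v_nx_n}$ defines $\mu\in\cB$ with $X_\mu\equiv X$.
\end{enumerate}

For a property $P$, the \emph{isometry class} $\widehat P_\cI$ is the set of $\mu\in\cI$ such that $X_\mu$ has $P$. The \emph{isomorphism class} $\widetilde P_\cI$ is the set of $\mu\in\cI$ such that $X_\mu$ has $P$ under some equivalent norm.

A $G_\delta$ set is \emph{$G_\delta$-complete} if every $G_\delta$ subset of a zero-dimensional Polish space is a preimage of it under a continuous map. The standard example \cite[Section 23.A]{kech} is
\[
N=\{a\in\Delta: a_n=1\text{ for infinitely many }n\}.
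\]

\subsection{Diameter two and Daugavet properties}

See \cite{blr,kssw,lmr} for background on the following notions.

\begin{definition}\label{def:diam}
Let $0<\delta\leq2$. A Banach space $X$ has
\begin{enumerate}
\item the \emph{local diameter $\delta$ property} (LD$\delta$P) if all slices of $B_X$ have diameter at least $\delta$; for $\delta=2$ this is the LD2P;
\item the \emph{diameter two property} (D2P) if all non-empty relatively weakly open subsets of $B_X$ have diameter $2$;
\item the \emph{strong diameter two property} (SD2P) if all convex combinations of slices of $B_X$ have diameter $2$;
\item the \emph{diametral local diameter two property} (DLD2P) if $\sup_{y\in S}\norm{x-y}=2$ whenever $x\in S_X$ and $S$ is a slice containing $x$;
\item the \emph{diametral diameter two property} (DD2P) if the same holds whenever $x\in S_X$ and $S$ is a relatively weakly open subset of $B_X$ containing $x$;
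\item the \emph{Daugavet property} (DP) if the same holds for every $x\in S_X$ and every slice $S$.
\end{enumerate}
\end{definition}

\subsection{Octahedral norms}

For a finite-dimensional subspace $E\subset X$ and a seminorm $p\leq\norm{\cdot}$ on $E$, consider the condition
\begin{equation}\label{oct}
\forall\eps>0\ \ \exists y\in S_X\ \ \forall x\in E\qquad \norm{x+y}\geq(1-\eps)(p(x)+1).
\end{equation}

\begin{definition}[see \cite{hlp}]\label{def:oct}
A Banach space $X$ is
\begin{enumerate}
\item[(7)] \emph{locally octahedral} (LOH) if \eqref{oct} holds when $\dim E\leq1$ and $p=\norm{\cdot}$;
\item[(8)] \emph{weakly octahedral} (WOH) if \eqref{oct} holds for all $E$ and all $p=\abs{f}$ with $f\in B_{X^*}$;
\item[(9)] \emph{octahedral} (OH) if \eqref{oct} holds for all $E$ and $p=\norm{\cdot}$.
\end{enumerate}
\end{definition}

By \emph{the nine properties} we mean (1)--(9), with $\delta$ arbitrary. We agree that the zero space has none of them. This concerns a single point of $\cP$ and does not affect the results.

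\section{Description of the properties by inequalities}\label{sec:description}

Fix finite tuples of variables: \emph{given vectors} $\bar x$, \emph{given functionals} $\bar f$ and \emph{unknown vectors} $\bar y$. A \emph{term} is an expression $\norm{w}$, $f_i(w)$ or $\abs{f_i(w)}$, where $w$ is a rational linear combination of the given and unknown vectors.

\begin{definition}
A \emph{system} is a finite list of inequalities $\varphi_j\geq0$, where each $\varphi_j$ is a real constant plus a linear combination of terms. Put $\varphi=\min_j\varphi_j$. A Banach space $X$ \emph{satisfies} the system if
\begin{equation}\label{sat}
\sup_{\bar y\text{ in }B_X}\varphi(\bar x,\bar f,\bar y)\geq0\qquad\text{for all $\bar x$ in $B_X$ and all $\bar f$ in $B_{X^*}$.}
\end{equation}
\end{definition}

In other words, whatever the given data in the unit balls, the inequalities can be solved in $B_X$ with arbitrarily small error.

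In the next table the letters $x$ and $f$ denote given data, the letters $y$ and $z$ denote unknowns, and $i$ runs over $1,\dots,n$. Each row is a countable family of systems, indexed by those of the following parameters that occur in it: $n\in\N$, rationals $q_i$, and positive rationals $\lambda_i$ with sum $1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cll}
(1)&\text{LD$\delta$P}& f(y),\,f(z)\geq f(x),\quad \norm{y-z}\geq\delta\\
(2)&\text{D2P}& f_i(y),\,f_i(z)\geq f_i(x),\quad \norm{y-z}\geq2\\
(3)&\text{SD2P}& f_i(y_i),\,f_i(z_i)\geq f_i(x_i),\quad \norm{\sum_i\lambda_i(y_i-z_i)}\geq2\\
(4)&\text{DLD2P}& f(y)\geq f(x),\quad \norm{x-y}\geq2\norm{x}\\
(5)&\text{DD2P}& f_i(y)\geq f_i(x),\quad \norm{x-y}\geq2\norm{x}\\
(6)&\text{DP}& f(y)\geq f(x'),\quad \norm{x-y}\geq2\norm{x}\\
(7)&\text{LOH}& \norm{q_ix+y}\geq\norm{q_ix}+1\\
(8)&\text{WOH}& \norm{q_ix_i+y}\geq\abs{f(q_ix_i)}+1\\
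(9)&\text{OH}& \norm{q_ix_i+y}\geq\norm{q_ix_i}+1
\end{array}
\]

\begin{lemma}\label{table}
A non-zero Banach space has one of the nine properties if and only if it satisfies all the systems in the corresponding row.
\end{lemma}

\begin{proof}
\emph{Rows (1)--(6).} For $x\in B_X$, $f\in B_{X^*}$ and $\eps>0$, the set
\[
\{y\in B_X: f(y)>f(x)-\eps\}
\]
is a slice containing $x$, possibly the whole ball. Every slice containing $x$ contains one of these sets, and their finite intersections form a base of weak neighbourhoods of $x$ in $B_X$. Hence rows (1)--(3) restate the definitions. Rational weights suffice in (3) because the diameter of $\sum_i\lambda_iS_i$ is continuous in the weights.

For the same reason, rows (4)--(6) restricted to $\norm{x}=1$ restate the definitions. The remaining values of $x$ add nothing. If $x=0$, take $y=0$ in (4) and (5), and $y=x'$ in (6). If $0<\norm{x}<1$, let $y$ solve the system for $\tilde x=x/\norm{x}$ with error less than $\eps$. Then $\norm{x}y$ does so for $x$ in (4) and (5). In (6), $y$ itself does, since
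\[
\norm{x-y}\geq\norm{\tilde x-y}-(1-\norm{x})>1+\norm{x}-\eps\geq2\norm{x}-\eps.
\]

\emph{Rows (7)--(9).} Condition \eqref{oct} implies that, for every finite $F\subset E$ and every $\eta>0$, there is $y\in B_X$ with
\begin{equation}\label{finite}
\norm{u+y}>p(u)+1-\eta\qquad(u\in F).
\end{equation}
So each property implies its row.

Conversely, fix $E$ and $p$ as in the relevant definition, and $0<\eps<1$. Let $\eta=\eps/4$, and let $F\ni0$ be a finite $\eta$-net of $(2/\eps)B_E$. We can write its points as $q_ix_i$ with $q_i\in\Q$ and $x_i\in B_X$. If $\dim E\leq 1$, we can choose $F$ so that all the $x_i$ coincide. The row then provides $y\in B_X$ satisfying \eqref{finite}.

Taking $u=0$ gives $\norm{y}>1-\eta$, so $\tilde y=y/\norm{y}$ is within $\eta$ of $y$. If $x\in E$ and $\norm{x}\leq2/\eps$, choose $u\in F$ within $\eta$ of $x$. Then
\[
\norm{x+\tilde y}\geq\norm{u+y}-2\eta>p(x)+1-4\eta\geq(1-\eps)(p(x)+1).
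\]
If $\norm{x}>2/\eps$, then
\[
\norm{x+\tilde y}\geq\norm{x}-1\geq(1-\eps)(\norm{x}+1)\geq(1-\eps)(p(x)+1).
\]
Thus \eqref{oct} holds.
\end{proof}

\section{Complexity of the isometry classes}\label{sec:complexity}

All the upper bounds come from the following lemma.

\begin{lemma}\label{upper}
For every system, the set of $\mu\in\cP$ such that $X_\mu$ satisfies it is $G_\delta$.
\end{lemma}

\begin{proof}
Write $\varphi_\mu$ for $\varphi$ evaluated in $X_\mu$. For $\bar f$ in the dual ball, $\varphi_\mu$ is a Lipschitz function of $(\bar x,\bar y)$. By (F1), we may therefore restrict both $\bar x$ and $\bar y$ in \eqref{sat} to vectors of $V$ of seminorm less than $1$. So $X_\mu$ fails the system if and only if $\mu$ belongs to one of the countably many sets $C(\bar u,m)$, with $\bar u$ in $V$ and $m\in\N$, defined as follows: $\mu\in C(\bar u,m)$ when $\max_i\mu(u_i)\leq1$ and there is $\bar f$ in $B_{X_\mu^*}$ such that
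\begin{equation}\label{fail}
\varphi_\mu(\bar u,\bar f,\bar v)\leq-1/m\qquad\text{for all $\bar v$ in $V$ with $\max_j\mu(v_j)<1$.}
\end{equation}

It remains to see that $C(\bar u,m)$ is closed. Let $\mu_k\in C(\bar u,m)$, with witnesses $\bar f^k$, and let $\mu_k\to\mu$. Clearly $\max_i\mu(u_i)\leq1$. For each $v\in V$ the numbers $\abs{f_i^k(v)}\leq\mu_k(v)$ are bounded in $k$. Since $V$ is countable, we may pass to a subsequence along which each $f_i^k$ converges pointwise on $V$. The limit $f_i$ is $\Q$-linear and $\abs{f_i}\leq\mu$, so $f_i\in B_{X_\mu^*}$ by (F2).

Now let $\max_j\mu(v_j)<1$. Then $\max_j\mu_k(v_j)<1$ for large $k$, and hence $\varphi_{\mu_k}(\bar u,\bar f^k,\bar v)\leq-1/m$. Each term in this expression is $\mu_k(w)$, $f_i^k(w)$ or $\abs{f_i^k(w)}$ for a fixed $w\in V$. Letting $k\to\infty$ gives \eqref{fail}.
\end{proof}

The lower bound needs spaces with all the properties and spaces with none. Both parts of the next lemma are well known (see \cite{werner} for the Daugavet property of $C(K,E)$). We include the standard arguments, which the table makes short.

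\begin{lemma}\label{examples}
\leavevmode
\begin{enumerate}
\item[(a)] For every Banach space $E\neq\{0\}$, the space $C(\Delta,E)$ has the nine properties.
\item[(b)] A separable reflexive space has none of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $X=C(\Delta,E)$, and fix the given data of a system and $\eps>0$. Any non-empty open $U\subset\Delta$ contains disjoint non-empty clopen sets $A_1,A_2,\dots$. For $f\in B_{X^*}$, the norms of the restrictions of $f$ to the subspaces $\{h: h=0\text{ off }A_k\}$ have sum at most $1$, so they tend to $0$. Thus some $A=A_k$ makes them less than $\eps/2$ for all the given functionals.

For $x\in B_X$ and $e\in B_E$, let $x[e]\in B_X$ be equal to $e$ on $A$ and to $x$ elsewhere. Then $f(x[e])>f(x)-\eps$ for each given functional $f$.

In row (3) take $U=\Delta$, $e\in S_E$, $y_i=x_i[e]$ and $z_i=x_i[-e]$. The differences $y_i-z_i$ equal $2e$ on $A$, as required. Rows (1) and (2) are the same without subscripts.

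In rows (4)--(6) choose $s\in\Delta$ with $\norm{x(s)}=\norm{x}$. Take $U=\{t:\norm{x(t)-x(s)}<\eps\}$ and $y=x'[-x(s)]$, where $x'=x$ in (4) and (5). Evaluation at a point of $A$ gives $\norm{x-y}>2\norm{x}-\eps$.

In row (9) choose distinct points $t_i$ with $\norm{q_ix_i(t_i)}>\norm{q_ix_i}-\eps$. Take $y\in B_X$ such that each $y(t_i)$ is a unit vector of which $q_ix_i(t_i)$ is a non-negative multiple. Then $\norm{q_ix_i+y}>\norm{q_ix_i}+1-\eps$. Row (9) implies rows (7) and (8).

(b) We use two textbook facts about a non-zero separable reflexive space $X$ \cite[Chapters 2 and 5]{phelps}: its ball has slices of arbitrarily small diameter, and its norm is Fr\'echet differentiable at some $x\in S_X$. The first excludes (1)--(6), since every slice meets $S_X$. By the second, for some large $q\in\N$,
\[
\norm{qx+y}+\norm{-qx+y}\leq2q+1\qquad(y\in B_X).
\]
This excludes (7)--(9): take $q_1=q$, $q_2=-q$, $x_1=x_2=x$ and, in (8), a functional norming $x$.
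\end{proof}

\begin{theorem}\label{main}
The isometry classes of the properties LD$\delta$P $(0<\delta\leq2)$, D2P, SD2P, DLD2P, DD2P, DP, LOH, WOH and OH are $G_\delta$-complete in $\cP$, in $\cPi$ and in $\cB$.
\end{theorem}

\begin{proof}
Let $P$ be one of these properties. By Lemmas \ref{table} and \ref{upper}, $\widehat P_\cP$ is the intersection of the open set $\cP\setminus\{0\}$ with countably many $G_\delta$ sets. Hence $\widehat P_\cI=\widehat P_\cP\cap\cI$ is $G_\delta$ in $\cI$.

For completeness, it suffices to find a continuous map $a\mapsto\mu_a$ from $\Delta$ to $\cB$ such that $X_{\mu_a}$ has $P$ exactly when $a\in N$. For $a,t\in\Delta$ let $at$ be their coordinatewise product, and put
\[
K_a=\{at:t\in\Delta\}=\prod_n\{0,a_n\}.
\]
This set contains the zero sequence $0$. It is homeomorphic to $\Delta$ if $a\in N$, and it is finite otherwise.

Choose a dense sequence $(g_n)$ in $C(\Delta,\ell_2)$ such that the vectors $g_n(0)$ are linearly independent. This is done inductively: take $g_n$ in the $n$th set of a countable base and, if necessary, add a small constant function to move $g_n(0)$ out of $\spann\{g_k(0):k<n\}$. Define
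\[
\mu_a(v)=\max_{t\in\Delta}\Bigl\Vert\sum_nv_ng_n(at)\Bigr\Vert\qquad(v\in V).
\]
By uniform continuity, $\mu_a(v)$ is continuous in $a$.

The restrictions $g_n|_{K_a}$ are linearly independent, because $0\in K_a$. They are dense in $C(K_a,\ell_2)$, because every $h$ in that space extends to $\Delta$ by $t\mapsto h(at)$. By (F3), $\mu_a\in\cB$ and $X_{\mu_a}\equiv C(K_a,\ell_2)$. This space is isometric to $C(\Delta,\ell_2)$ if $a\in N$, and it is a finite direct sum of Hilbert spaces otherwise. Lemma \ref{examples} finishes the proof.
\end{proof}

\begin{corollary}[\cite{lmr}]
The class of spaces with a dentable unit ball is $F_{\sigma\delta}$ in $\cI$.
\end{corollary}

\begin{proof}
It is the class of spaces that fail the LD$\delta$P for every $\delta=1/n$.
\end{proof}

\section{Isomorphism classes}\label{sec:iso}

This section is not needed for Theorem \ref{main}. It recovers \cite[Theorem 3.3]{lmr}, and its lower bound follows the argument given there. As in that paper, completeness of analytic sets refers to Borel reductions. We use two published results.
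\begin{itemize}
\item There is a Banach space $\mathbb U$ with a basis that contains a complemented isomorphic copy of every space with a basis, and it is unique up to isomorphism (Pe\l czy\'nski; see \cite[Theorem 2.d.10]{lt}).
\item There is a Borel map $\theta\mapsto Y_\theta$ from the trees on $\N$ to the closed subspaces of $C(\Delta)$, with the Effros--Borel structure, such that $Y_\theta$ is reflexive if $\theta$ is well founded and isomorphic to $\mathbb U$ otherwise \cite[Lemma 2.4]{bos}.
\end{itemize}

\begin{theorem}
For each of the nine properties $P$, the class $\widetilde P_\cI$ is complete analytic.
\end{theorem}

\begin{proof}
We have $\mu\in\widetilde P_\cI$ if and only if $\mu/m\leq\nu\leq m\mu$ for some $m\in\N$ and some $\nu\in\widehat P_\cI$. By Theorem \ref{main}, $\widetilde P_\cI$ is thus a projection of a Borel set, and so it is analytic.

Choose Borel maps $d_n$ such that $(d_n(\theta))_n$ is a dense sequence in $Y_\theta$ \cite[Theorem 12.13]{kech}, and list each map infinitely often. With $(e_n)$ the canonical basis of $\ell_2$, the vectors $(d_n(\theta),2^{-n}e_n)$ are linearly independent. Their closed span contains each $(d_n(\theta),0)$, so it is $Y_\theta\oplus_2\ell_2$. By (F3) they define a Borel map $\theta\mapsto\nu_\theta\in\cB$ with $X_{\nu_\theta}\equiv Y_\theta\oplus_2\ell_2$.

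If $\theta$ is well founded, this space is reflexive. Otherwise it is isomorphic to $\mathbb U\oplus\ell_2$. Both $\mathbb U\oplus\ell_2$ and the injective tensor product $C(\Delta,\mathbb U)$ have a basis and contain $\mathbb U$ as a complemented subspace, so both are isomorphic to $\mathbb U$. By Lemma \ref{examples}, $\nu_\theta\in\widetilde P_\cI$ if and only if $\theta$ is ill founded. The ill-founded trees form a complete analytic set \cite[Theorem 27.1]{kech}.
\end{proof}

\section{Comments and open questions}\label{sec:comments}

In \cite[Remark 7.1]{lmr} it is shown that the set of pairs $(\mu,f/\mu)$, with $f\in B_{X_\mu^*}$, is not closed over $\cPi$. The proof of Lemma \ref{upper} shows that this obstruction comes only from the division by $\mu$. It was also suggested in \cite[Section 7]{lmr} that the DD2P might be distinguished from the DLD2P by its Borel class in $\cPi$. Theorem \ref{main} rules this out.

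The upper bounds pass to every admissible topology on the closed subspaces of $C(\Delta)$. Indeed, by \cite[Theorem 3.3]{cddk1}, each such topology admits a continuous map into $\cP$ that preserves isometry types.

Finally, the approach to weak octahedrality proposed in \cite{lmr} depends on whether it is enough to test the inequality $\norm{x_i+y}\geq(1-\eps)(\abs{f(x_i)}+1)$ on finitely many \emph{unit} vectors $x_i$. We do not answer that geometric question. It is not needed for the complexity, since row (8) tests finitely many scales at a time.

\end{document}
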